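\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RL}{R_{\mathrm{L}}}
\newcommand{\RNG}{R_{\mathrm{NG}}}
\newcommand{\mb}{\mathbf}

\begin{document}
\title{Compute-and-Forward over Small Alphabets: Computation Capacity and the Optimal Field Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of computing the modulo-$q$ sum of $K$ messages over a Gaussian multiple-access channel is studied for a modulus $q$ that does not grow with the blocklength. For power $P\ge q^2-1/K$, the rate $\log q\cdot\log(1+KP)/\log(Kq^2)$ is achieved by a lattice code of which only some coordinates are transmitted. This rate is the exact capacity when the sources do not know the signs of their channel gains, $q$ is even, and $K$ is a power of two. In particular, the capacity for the exclusive-or of two messages is then $\frac13\log(1+2P)$.

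For known gains, a converse for arbitrary codes is proved for all $q$ and $K$. It shows that every fixed alphabet loses a positive fraction of the degrees of freedom, and that the loss in the above formula is correct to first order as $q$ grows. Consequently, the smallest modulus that supports the rate of Nazer and Gastpar is $P^{1/2+o(1)}$. For multilevel compute-and-forward over a product of prime fields, a largest field of size $(\frac12+o(1))\ln P$ is necessary and sufficient.
\end{abstract}

\section{Introduction}

In compute-and-forward, a relay that hears several sources at once decodes a linear combination of their messages and passes it on. Nazer and Gastpar \cite{NG11} showed that, with nested lattice codes, $K$ sources of power $P$ can convey the sum of their messages over a real unit-gain Gaussian channel at the rate
\begin{equation}
\RL=\tfrac12\log\left(\tfrac1K+P\right).
\end{equation}
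The case $K=2$ appears in \cite{Wilson,Nam}. At high signal-to-noise ratio (SNR), this rate meets the cut-set bound $\frac12\log(1+P)$ up to a vanishing term. However, the sum in \cite{NG11} is taken over a prime field that grows with the blocklength, whereas physical-layer network coding was conceived for the exclusive-or (XOR) of bit strings \cite{ZLL}.

Much work has therefore gone into keeping the rate while shrinking the alphabet \cite{Feng,OZEGN,Hern}. Huang, Narayanan, and Tunali \cite{HNT} replaced the single large field by a product $\F_{p_1}\times\cdots\times\F_{p_L}$ of small ones and recovered the rates of \cite{NG11} under multistage decoding; see also \cite{HN17}. Their primes must be distinct, and the product of the primes still grows with the blocklength. They note that multilevel lattices over one small field are cheaper to decode, but lack the homomorphism on which their scheme relies. This leaves a basic question. Is the growth of the fields caused by these constructions, or by the channel itself? We are not aware of any earlier upper bound for the Gaussian channel that depends on the alphabet.

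In this paper, we show that the channel is the cause, and we determine how large the alphabet must be. Let $C_q(P)$ be the capacity for computing the sum modulo $q$. The main result is that, for all $K,q\ge2$ and $P>0$,
\begin{equation}\label{eq:main}
\min\left\{\RL,\ \frac{\log q\cdot\log(1+KP)}{2\log q+\log K}\right\}
\le C_q(P)\le
\frac{\log q\cdot\big[\log(1+KP)+(1-\theta)\log K\big]}{2\log q+\theta\log K}.
\end{equation}
Here $\theta=\theta(q)\in[\frac16,1]$ depends only on $q$, and $\theta(q)\to1$ as $q\to\infty$. Thus no code, linear or not, attains the pre-log $\frac12$ over fields of a fixed characteristic. The rate $\RL$ requires $q\ge P^{1/2-o(1)}$, and this exponent is sharp. Among products of prime fields, the message space of \cite{HNT} with the first $L$ primes minimizes the largest field to first order. We also show that a fixed alphabet loses degrees of freedom in every fully connected relay network, whatever linear functions the relays choose.

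We then consider sources that do not know the signs of their gains, which is a mild form of the assumption in \cite{NG11,HNT} that only the receivers know the channel. For even $q$ and $K$ a power of two, the lower bound in \eqref{eq:main} is then the exact capacity for all $P\ge q^2-1/K$. For known signs and small $q$ we do not find the exact capacity. We show that it can exceed the lower bound even in pre-log, so $\theta$ cannot simply be replaced by $1$.

Converses for other computation problems are given in \cite{KHN,KND,ZLG}. Ours attaches to each signal its message, regards the pair as an element of an Abelian group, and applies entropic sumset calculus \cite{KV,Ruzsa,Tao,KM,MK}. The key step bounds the entropy of $X+qX'$ in terms of the entropy of an ordinary sum. Bounds of order $\log q$ are known for this quantity \cite{Bukh,WSV,GGMT2}, and Green, Manners, and Tao \cite{GMT} used the case $q=2$ to control reductions modulo $2$. Bounds of that kind suffice for a positive $\theta$. For $\theta(q)\to1$ we need the exact leading constant. We obtain it by combining the method of approximate minimizers of Gowers, Green, Manners, and Tao \cite{GGMT1,GGMT2} with the signed matrices used by H.~Huang \cite{Huang19}.

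\subsection{Organization}
Section~\ref{sec:problem} states the problem, and Section~\ref{sec:prelim} collects background. The proposed codes are given in Section~\ref{sec:codes}. Section~\ref{sec:converse} proves the converse and derives the optimal field size. Section~\ref{sec:signs} finds the capacity with unknown signs, and Section~\ref{sec:conclude} concludes. Two longer proofs are given in the appendices.

\subsection{Notations}
Logarithms are to base $2$, except for $\ln$. We write $[K]=\{1,\ldots,K\}$, $\Z_q=\Z/q\Z$, and $x^+=\max\{x,0\}$. Vectors, matrices, and tuples are in boldface. The symbol $h(\cdot)$ denotes differential entropy. For a random variable $X$, the symbol $X'$ denotes an independent copy. We call $X$ symmetric if $X$ and $-X$ have the same law.

\section{Problem Statement}\label{sec:problem}
We consider the real version of the network in \cite{NG11}, with $K\ge2$ sources and $M$ destinations. Fix an integer $q\ge2$. The messages $\mb w_1,\ldots,\mb w_K$ are independent and uniform on a finite Abelian group $\W$ with $q\W=\{0\}$. The main example is $\W=\Z_q^{N'}$. Source $k$ maps $\mb w_k$ to a codeword $\mb x_k\in\R^N$ with $\|\mb x_k\|^2\le NP$. Destination $m$ observes
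\begin{equation}
\mb y_m=\sum_{k=1}^K h_{mk}\mb x_k+\mb z_m,\qquad \mb z_m\sim\mathcal N(\mb 0,\mb I_N),
\end{equation}
and estimates $\mb u_m=\sum_k a_{mk}\mb w_k\in\W$ for a given nonzero $\mb a_m\in\Z^K$. No structure is imposed on the encoders or decoders.

\begin{define}[Computation rate]
A rate $R$ is achievable if, for every $\varepsilon>0$ and all large $N$, there is a code with $\log|\W|\ge NR$ whose average error probability is at most $\varepsilon$ at each destination.
\end{define}

\begin{define}[Computation capacities]
Let $\W=\Z_q^{N'}$. The capacity $C_q(P)$ is the supremum of achievable rates for one destination with $\mb h=\mb a=(1,\ldots,1)$. The capacity with unknown signs, $C_q^\pm(P)$, is the supremum when there is a destination with $\mb h=\mb a=\mb e$ for every $\mb e\in\{\pm1\}^K$.
\end{define}

The second model is equivalent to a single destination that knows the signs while the sources do not. For $q=2$, the desired function is the XOR whatever the signs are. Clearly $C^\pm_q(P)\le C_q(P)$.

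\begin{remark}
For any vector space over $\F_{2^r}$ one can take $q=2$. For the message space $\prod_l\F_{p_l}^{m_l}$ of \cite{HNT} one can take $q=\prod_lp_l$. The parameter $q$ describes the function to be computed and not the component codes. For instance, addition modulo $2^L$ has $q=2^L$ even if it is implemented with binary codes.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy on Groups}
Let $G=\R^N\times A$, where $A$ is a finite Abelian group, with the product of Lebesgue and counting measure. Call a $G$-valued random variable $X$ \emph{regular} if it has a bounded density $f$ and its real component has a finite second moment. Its entropy $H(X)=-\E\log f(X)$ is then finite. If $X=(Y,U)$, then
\[
H(X)=h(Y)+H(U|Y)=H(U)+h(Y|U).
\]
Regularity is preserved by independent sums and by multiplication by a nonzero integer. It is also preserved by conditioning $X$ on the value of $X+Z$, where $Z$ is regular and independent of $X$.

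For regular variables, always replaced by independent copies, define
\begin{align}
\Delta(X;Y)&=H(X+Y)-H(X)=I(Y;X+Y),\\
\rho(X,Y)&=\Delta(X;Y)+\Delta(Y;X),\\
D[\mb X]&=H\Big(\sum_{k=1}^KX_k\Big)-\frac1K\sum_{k=1}^KH(X_k),\qquad \mb X=(X_1,\ldots,X_K).
\end{align}
All three are nonnegative and depend only on the individual laws. For example, $\Delta(X;qX)=H(X+qX')-H(X)$. We also set $\Delta(X;0)=0$. Up to a sign convention, $\Delta$ is the Ruzsa divergence of \cite{MK}, and $D$ is the multidistance of \cite{GGMT2}. The next two lemmas are standard in this calculus. We include proofs because our group is neither discrete nor connected.

\begin{lemma}\label{lem:calc}
Let $X,Y,Z$ be independent and regular, and let $a,b\in\Z$.
\begin{enumerate}
\item[(a)] $\Delta(X+Z;Y)\le\Delta(X;Y)$.
\item[(b)] $\Delta(X;Y+Z)\le\Delta(X;Y)+\min\{\Delta(X;Z),\Delta(Y;Z)\}$.
\item[(c)] $\Delta(X;Z)\le\Delta(X;Y)+\Delta(Y;Z)$. Hence $\rho$ also obeys the triangle inequality.
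\item[(d)] $\Delta(aX;aY)\le\Delta(X;Y)$ for $a\ne0$. On $G^n$, the same holds for a nonsingular integer matrix in place of $a$.
\item[(e)] $\Delta(X;X)\le\rho(X,Y)$ and $\Delta(X;-X)\le\rho(X,Y)$.
\item[(f)] $\Delta(Y;(a+b)X)\le\Delta(Y;aX+bX')+\Delta(X;-X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (d) are data processing. Part (b) follows from (a) and the identity $\Delta(X;Y+Z)=\Delta(X;Y)+\Delta(X+Y;Z)$. Part (c) follows from (b), since $\Delta(X;Z)\le\Delta(X;Y+Z)$. It gives the first claim of (e). A shear $(x,y)\mapsto(x+by,y)$ preserves the measure on $G^2$, so
\[
H(X-X')+H(Y)\le H(X-X',X'+Y)=H(X+Y,X'+Y)\le2H(X+Y).
\]
This is the second claim of (e). For (f), put $Q=Y+(a+b)X$. In the same way,
\[
H(Q)+H(X')\le H(Q,X-X')=H(Y+aX+bX',X-X')\le H(Y+aX+bX')+H(X-X').\qedhere
\]
\end{proof}

\begin{lemma}[Chain rule \cite{GGMT2}]\label{lem:chain}
Let $\mb Y,\mb Z$ be $K$-tuples whose $2K$ components are independent and regular. Then
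\[
D[\mb Y]+D[\mb Z]\ge D[\mb Y+\mb Z]+\E\,D[\mb Y\,|\,\mb Y+\mb Z],
\]
where the last term is the average of $D$ over the conditional laws of $\mb Y$ given $\mb Y+\mb Z$.
\end{lemma}
\begin{proof}
Given $\mb Y+\mb Z$, the components of $\mb Y$ remain independent. We have
\[
H\Big(\sum_k Y_k\Big)+H\Big(\sum_k Z_k\Big)\ge H\Big(\sum_k(Y_k+Z_k)\Big)+H\Big(\sum_k Y_k\,\Big|\,\mb Y+\mb Z\Big).
\]
Now subtract the average over $k$ of the identity $H(Y_k)+H(Z_k)=H(Y_k+Z_k)+H(Y_k|Y_k+Z_k)$.
\end{proof}

We will split the set of sources repeatedly into halves. Let $\lambda(K)=j-1+K/2^j$ for $2^j\le K\le2^{j+1}$. This is the linear interpolation of $\log K$ between powers of two, and $\log K-0.09\le\lambda(K)\le\log K$.

\begin{lemma}\label{lem:tree}
Let $f$ be a function on the nonempty subsets of $[K]$. Suppose that $f(\{k\})\ge f_0$ for all $k$, and that $f(T_1\cup T_2)\ge\frac12f(T_1)+\frac12f(T_2)+c$ for all disjoint $T_1,T_2$. Then $f([K])\ge f_0+c\lambda(K)$.
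\end{lemma}
\begin{proof}
Use induction with $\lambda(1)=0$ and $\lambda(K)=1+\frac12\lambda(\lfloor K/2\rfloor)+\frac12\lambda(\lceil K/2\rceil)$.
\end{proof}

\subsection{Lattice-Based Compute-and-Forward in \cite{NG11}}
Over prime fields that grow with $N$, the scheme of \cite{NG11} achieves every rate below $\min_m\RNG(\mb h_m,\mb a_m)$, where
\begin{equation}\label{eq:NG}
\RNG(\mb h,\mb a)=\max_{\alpha\in\R}\ \frac12\log\frac{P}{\alpha^2+P\|\alpha\mb h-\mb a\|^2}.
\end{equation}
For $\mb h=\mb a\in\{\pm1\}^K$, this equals $\RL$. We use \eqref{eq:NG} only as a definition.

\section{Proposed Punctured Lattice Codes}\label{sec:codes}
A quotient of two lattices in $\R^N$ has at most $N$ generators. If it is annihilated by $q$, its rate is therefore at most $\log q$. To pass this limit, we use a lattice of dimension larger than $N$ and transmit only $N$ of its coordinates.

\subsection{Main Result}
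\begin{theorem}\label{thm:ach}
For every $q\ge2$, a rate $R>0$ is achievable with $\W=\Z_q^{N'}$ if
\begin{equation}\label{eq:ach}
R+\Big(\frac R{\log q}-1\Big)^+\log\|\mb a_m\|<\RNG(\mb h_m,\mb a_m)\qquad\text{for all }m.
\end{equation}
\end{theorem}

Thus the first $q$-ary symbol per channel use is free, and each further symbol costs $\log\|\mb a_m\|$ bits. Taking $\mb h_m=\mb a_m\in\{\pm1\}^K$ gives the lower bound in \eqref{eq:main}.

\begin{corollary}\label{cor:ach}
One has
\[
C_q(P)\ge C_q^\pm(P)\ge\min\left\{\RL,\ \frac{\log q\cdot\log(1+KP)}{2\log q+\log K}\right\}.
\]
The second term attains the minimum exactly when $P\ge q^2-1/K$.
\end{corollary}

\subsection{Proof of the Main Result}
We first analyze an auxiliary experiment with independent symbols and then convert it into a code. The conversion follows the random binning method of \cite{YAG}. Shaping inside a common linear code was used for compute-and-forward in \cite{Lim}.

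\emph{1) The auxiliary experiment.} Let $N'=\lceil NR/\log q\rceil$ and $n=\max\{N,N'\}$. Identify a message with a vector in $\{0,\ldots,q-1\}^{N'}\times\{0\}^{n-N'}$, and let $\Gamma=\Z^{N'}\times(q\Z)^{n-N'}$. For $\mb t\in\R^n$, write $\mb t^{(1)}$ for its first $N$ coordinates and $\mb t^{(2)}$ for the rest.

Fix $\delta\in(0,1)$ and put $\beta=\sqrt P/(1+2\delta)$. Draw independent vectors $\boldsymbol\xi_k\sim\mathcal N(\mb0,\mb I_n)$, and set
\begin{equation}
\mb g_k=\lfloor\boldsymbol\xi_k/\delta\rfloor,\qquad \mb t_k=q\mb g_k+\mb w_k\in\Gamma,\qquad \mb x_k=\beta\,\tfrac\delta q\,\mb t_k^{(1)}.
\end{equation}
Each coordinate of $\frac\delta q\mb t_k$ is within $\delta$ of the corresponding coordinate of $\boldsymbol\xi_k$. In particular, the power constraint holds with probability tending to one.

Let $\ell$ be a prime to be chosen below. Draw $\mb r$ uniformly from $\F_\ell^n$, independently of everything else, and put $\psi(\mb t)=\langle\mb r,\mb t\rangle\bmod\ell$. In this experiment, the destinations are given $\mb r$ and the values $d_k=\psi(\mb t_k)$.

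\emph{2) Decoding.} Fix a destination and drop its index. It suffices to find $\mb s=\sum_ka_k\mb t_k$, because $\mb s\bmod q$ gives $\mb u$. Let $\alpha$ attain the maximum in \eqref{eq:NG}, and put $\nu=2^{-\RNG(\mb h,\mb a)}$. Then
\[
\tfrac\delta q\mb s^{(1)}-\tfrac\alpha\beta\mb y=\sum_k(a_k-\alpha h_k)\tfrac\delta q\mb t_k^{(1)}-\tfrac\alpha\beta\mb z .
\]
If $\frac\delta q\mb t_k$ is replaced by $\boldsymbol\xi_k$, the right side has i.i.d.\ centered Gaussian entries of variance at most $(1+2\delta)^2\nu^2$. Note also that $n-N$ is either zero or linear in $N$. Hence there is a constant $c$, independent of $N$ and $\delta$, such that with probability tending to one,
\begin{equation}\label{eq:list}
\big\|\tfrac\delta q\mb s^{(1)}-\tfrac\alpha\beta\mb y\big\|\le\sqrt N(\nu+c\delta),\qquad
\big\|\tfrac\delta q\mb s^{(2)}\big\|\le\sqrt{n-N}\,(\|\mb a\|+c\delta).
\end{equation}
Let $\mathcal L$ be the list of all points of $\Gamma$ that satisfy \eqref{eq:list}.

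The lattice $\frac\delta q\Gamma$ has a fundamental box of volume $\delta^nq^{-N'}$ with sides at most $\delta$. The boxes attached to the list are disjoint and lie in a product of two balls. A ball of radius $r\sqrt j$ in $\R^j$ has volume at most $(2\pi er^2)^{j/2}$. With $H_0=\frac12\log(2\pi e/\delta^2)$, we obtain
\begin{equation}\label{eq:count}
|\mathcal L|\le2^{nH_0}\,q^{N'}\big(\nu+(c+1)\delta\big)^N\big(\|\mb a\|+(c+1)\delta\big)^{n-N}.
\end{equation}
By \eqref{eq:ach}, we can fix $\delta$ and $\epsilon\in(0,\frac12)$ so that $|\mathcal L|\le2^{n(H_0-3\epsilon)}$ at every destination for all large $N$. Choose the prime $\ell$ between $2^{n(H_0-2\epsilon)}$ and four times that number. Since $H_0>2$, it grows exponentially.

The decoder outputs a point of $\mathcal L$ at which $\psi$ equals $\sum_ka_kd_k=\psi(\mb s)$. Distinct points of $\mathcal L$ are at distance $O(\sqrt N)$, so they are distinct modulo $\ell$. Moreover, $\mb r$ is independent of $(\mb s,\mathcal L)$. The error probability is therefore at most $o(1)+2^{-n\epsilon}$.

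\emph{3) Removing the side information.} The entries of $\mb g_k$ are i.i.d.\ with finite entropy. This entropy is at least $H_0$, since $H(\lfloor Z\rfloor)\ge h(Z)$ for a real variable $Z$. Hence, with probability tending to one, $\mb g_k$ lies in the set of vectors that have probability at most $2^{-n(H_0-\epsilon)}$ and entries smaller than $\ell/2$ in absolute value. Let $\mu$ be the law of $\mb g_k$ conditioned on this set.

Distinct points of the set collide under $\psi$ with probability $1/\ell$. As in the leftover hash lemma \cite{ILL}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:hash}
\E_{\mb r}\sum_{d\in\F_\ell}\Big|\mu(\psi=d)-\frac1\ell\Big|\le\Big(\ell\,\E_{\mb r}\sum_d\mu(\psi=d)^2-1\Big)^{1/2}\le\big(\ell\max_{\mb g}\mu(\mb g)\big)^{1/2}\to0 .
\end{equation}
Now $d_k=q\psi(\mb g_k)+\psi(\mb w_k)$ and $\ell>q$. So, up to $o(1)$ in total variation, $d_k$ is uniform and independent of $(\mb r,\mb w_k)$.

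Change the experiment as follows. Draw the $d_k$ uniformly and independently. Then let source $k$ use private randomness to draw $\mb g_k$ from its former conditional law given $(\mb r,\mb w_k,d_k)$, or arbitrarily if this law is undefined. The joint law of $\mb r$ and all $(\mb w_k,d_k,\mb g_k)$ changes by $o(1)$ in total variation. Thus the probability of a decoding error or a power violation still tends to zero.

The vector $\mb r$, the $d_k$, and the private randomness are now independent of the messages and the noise. Fix values for them that do at least as well as the average, and replace each codeword that violates the power constraint by $\mb0$. This is the required deterministic code. \hfill$\square$

\subsection{Comparison with Embedding into a Large Field}
A known way to obtain a modulo-$q$ sum is to compute the integer sum of the message symbols over a large field, after linear compression \cite{NG07,JWG}. Its rate is $\RL\log q/H(U_1+\cdots+U_K)$, where the $U_k$ are independent and uniform on $\{0,\ldots,q-1\}$. For $K=2$ and large $q$, this costs about $\frac12\log e\approx0.72$ bits for every message symbol. The proposed codes pay $0.5$ bits, and only for the symbols beyond the first in each channel use. The next section shows that this cost is asymptotically the least possible.

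\section{The Converse and the Optimal Field Size}\label{sec:converse}

\subsection{Main Result}
\begin{theorem}\label{thm:conv}
There is a function $\theta(q)\in[\frac16,1]$ with $\lim_{q\to\infty}\theta(q)=1$ for which the following holds for all $K\ge2$ and $P>0$. Suppose that $q\W=\{0\}$, and that a destination with gains $\mb h$ computes $\sum_kB_k\mb w_k$, where the $B_k$ are automorphisms of $\W$. Then every achievable rate satisfies
\begin{equation}\label{eq:conv}
R+\theta(q)\Big(\frac R{\log q}+1\Big)\frac{\log K}2\le\frac12\log\big(K(1+\|\mb h\|^2P)\big).
\end{equation}
\end{theorem}

For $\mb h=(1,\ldots,1)$, this rearranges to the upper bound in \eqref{eq:main}. The theorem covers integer coefficients coprime to $q$, as well as the full-rank matrix coefficients of flexible decoding \cite{Hern,HNT}. The encoders may depend on $\mb h$. Letting $P\to\infty$ in \eqref{eq:main} gives the following.

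\begin{corollary}[Degrees of freedom]
For all $K,q\ge2$,
\[
\frac{2\log q}{2\log q+\log K}\le\liminf_{P\to\infty}\frac{C_q(P)}{\frac12\log P}\le\limsup_{P\to\infty}\frac{C_q(P)}{\frac12\log P}\le\frac{2\log q}{2\log q+\theta(q)\log K}<1 .
\]
\end{corollary}

For fixed $K$ and large $q$, the lost fraction is thus $(1+o(1))\log K/(2\log q)$. For fixed $q$ and large $K$, the degrees of freedom are of order $1/\log K$. Our next result gives the first-order tradeoff between the alphabet and the gap to $\RL$.

\begin{corollary}[Optimal field size]\label{cor:size}
Fix $K\ge2$ and $\gamma\ge0$. Let $q^*(P)$ be the least $q$ with $C_q(P)\ge\RL-\gamma$. Let $p^*(P)$ be the least $p$ for which, on the same channel, the sum can be computed at all rates below $\RL-\gamma$ with message spaces $\prod_l\F_{p_l}^{m_l}$ and primes $p_l\le p$. As $P\to\infty$,
\[
\log q^*(P)=\frac{(1+o(1))\log P}{2+4\gamma/\log K},\qquad p^*(P)=\frac{(1+o(1))\ln P}{2+4\gamma/\log K}.
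\]
\end{corollary}
\begin{proof}
Put $R=\RL-\gamma$. If $R/\log q\le1+2\gamma/\log K$, then every smaller positive rate satisfies \eqref{eq:ach}. Conversely, if all smaller rates are achievable, then \eqref{eq:conv} gives
\[
\theta(q)\big(R/\log q+1\big)\le2+2\gamma/\log K .
\]
Since $\theta(q)\ge\frac16$ and $R\to\infty$, this forces $q\to\infty$. Then $\theta(q)\to1$, and so $R/\log q\le1+2\gamma/\log K+o(1)$. This proves the first formula.

For the second, let $q$ be the product of all primes up to $p$. It annihilates every allowed message space, so the same converse applies. By the Chinese Remainder Theorem, $\Z_q^{N'}$ is itself an allowed message space. Finally, $\ln q=(1+o(1))p$ by the prime number theorem.
\end{proof}

\subsection{An Entropy Inequality}
In $\R^N$, the entropy power inequality gives $D[\mb X]\ge\frac N2\log K$. We need a version in which $N$ is replaced by
\begin{equation}
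\dim_q(X)=\frac{\Delta(X;qX)}{\log q}=\frac{H(X+qX')-H(X)}{\log q}.
\end{equation}

\begin{theorem}\label{thm:epi}
Let $\mb X$ be a regular $K$-tuple. For all integers $q\ge2$ and $J\ge1$,
\begin{equation}\label{eq:epi}
\Delta(X_1;qX_1)\le\left[2\Big(1+\frac7J\Big)\frac{\log q}{\log K}+200JK^{4J+3}\right]D[\mb X].
\end{equation}
If $K=2$, then also $\Delta(X_1;qX_1)\le10\,D[\mb X]\log q$.
\end{theorem}
\begin{proof}
See Appendix~\ref{apx:epi}.
\end{proof}

Let $\theta_K(q)$ be the largest number in $[0,1]$ such that
\begin{equation}\label{eq:theta}
D[\mb X]\ge\theta_K(q)\,\frac{\dim_q(X_1)}2\,\log K
\end{equation}
for all groups $G=\R^N\times A$ and all regular $K$-tuples. The constants in Theorem~\ref{thm:epi} do not depend on $G$. Hence $\theta_2(q)\ge\frac15$, and $\theta_K(q)\to1$ as $q\to\infty$ for each fixed $K$. Define
\[
\theta(q)=\inf_{K\ge2}\ \max\left\{\theta_K(q),\ \theta_2(q)\frac{\lambda(K)}{\log K}\right\}.
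\]
Then $\theta(q)\ge0.91/5>\frac16$. Moreover $\theta(q)\to1$, because the second entry handles all large $K$ and the first handles the finitely many others.

\subsection{Proof of the Main Result}
After relabeling the messages, we may assume that every $B_k$ is the identity. Take a code with $\log|\W|=NR$ and error probability at most $\varepsilon$, and put $\phi=1+\varepsilon NR$. Split the noise as $\mb z=\sum_k\mb n_k$ with independent $\mb n_k\sim\mathcal N(\mb0,\mb I_N/K)$. On $G=\R^N\times\W$, define the independent regular variables
\[
X_k=(h_k\mb x_k+\mb n_k,\ \mb w_k).
\]
For nonempty $T\subseteq[K]$, write $X_T=\sum_{k\in T}X_k=(Y_T,U_T)$.

Given $Y_T$, one can generate the other messages and noises, run the decoder, and subtract the generated messages from its output. This recovers $U_T$ with error probability at most $\varepsilon$. Fano's inequality gives $H(U_T|Y_T)\le\phi$. Since the variances of independent signals add, it follows that
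\begin{equation}\label{eq:ends}
H(X_k)=NR+\frac N2\log\frac{2\pi e}K,\qquad H(X_{[K]})\le\frac N2\log\big(2\pi e(1+\|\mb h\|^2P)\big)+\phi .
\end{equation}

The alphabet enters at one point only: multiplication by $q$ erases the message but not the signal. Thus $X_T+qX_T'=(Y_T+qY_T',\,U_T)$, and
\begin{align}
\Delta(X_T;qX_T)&=H(U_T)+h(Y_T+qY_T'|U_T)-h(Y_T)-H(U_T|Y_T)\nonumber\\
&\overset{(a)}{\ge}H(U_T)+N\log q-H(U_T|Y_T),\label{eq:dim}
\end{align}
where (a) uses $h(Y_T+qY_T'|U_T)\ge h(qY_T')=h(Y_T)+N\log q$. As $U_T$ is uniform, we obtain for every $T$
\[
\dim_q(X_T)\ge d:=N\Big(\frac R{\log q}+1\Big)-\phi .
\]

Applying \eqref{eq:theta} to $(X_1,\ldots,X_K)$ gives
\[
H(X_{[K]})-H(X_1)\ge\tfrac12\theta_K(q)\,d\log K.
\]
Applying it instead to the pairs $(X_{T_1},X_{T_2})$, and using Lemma~\ref{lem:tree} with $f(T)=H(X_T)$, gives
\[
H(X_{[K]})-H(X_1)\ge\tfrac12\theta_2(q)\,d\,\lambda(K).
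\]
Combine the better of these two bounds with \eqref{eq:ends} and divide by $N$. Letting $N\to\infty$ and $\varepsilon\to0$ yields \eqref{eq:conv}. \hfill$\square$

\subsection{Networks with Arbitrary Linear Functions}
For $M=K$ and almost all gains, Niesen and Whiting \cite{NW} attain one degree of freedom per source. They split each message into parts, let the relays compute combinations of these parts, and let the field grow with $P$. The growth of the field cannot be avoided.

\begin{theorem}
Suppose that all $h_{mk}$ are nonzero and $q\W=\{0\}$. Let destination $m$ compute $\mb u_m=\sum_kB_{mk}\mb w_k$, where the $B_{mk}$ are arbitrary homomorphisms from $\W$ to a finite Abelian group. If $(\mb u_1,\ldots,\mb u_M)$ determines all the messages, then every achievable rate satisfies
\[
\Big(1+\frac1{10M\log q}\Big)R\le\frac12\log(1+P)+c,
\]
where $c$ depends only on the channel matrix.
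\end{theorem}
\begin{proof}
The map $\mb w_1\mapsto(B_{m1}\mb w_1)_m$ is injective, so $H(B_{m1}\mb w_1)\ge NR/M$ for some $m$. For this $m$, define
\[
X_k=(Y_k,U_k)=(h_{mk}\mb x_k+\mb n_k,\ B_{mk}\mb w_k),
\]
with independent $\mb n_k\sim\mathcal N(\mb0,\sigma^2\mb I_N)$. Here $\sigma^2$ is the minimum of $1/K$ and all ratios $h_{ik}^2/h_{jk}^2$. Put $\phi=1+KM\varepsilon NR$.

From $Y_k$ one can simulate the observation of each destination, with the correct joint law with the messages. By the union bound and Fano's inequality, $H(\mb w_k|Y_k)\le\phi$. Hence
\[
H(X_k)\ge h(Y_k)\ge NR+\tfrac N2\log(2\pi e\sigma^2)-\phi.
\]
The computation \eqref{eq:dim} also gives $\Delta(X_1;qX_1)\ge NR/M-\phi$. Finally, $\mb u_m$ takes at most $|\W|^K$ values and can be decoded from $\sum_kY_k$. Therefore
\[
H(X_1+X_2)\le H\Big(\sum_kX_k\Big)\le\tfrac N2\log\big(2\pi e(1+\|\mb h_m\|^2P)\big)+\phi .
\]
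Insert these bounds into $\Delta(X_1;qX_1)\le10\,D[(X_1,X_2)]\log q$, divide by $N$, and pass to the limit.
\end{proof}

\section{Exact Capacity with Unknown Signs}\label{sec:signs}

\subsection{Main Result}
\begin{theorem}\label{thm:exact}
Let $q$ be even, let $K$ be a power of two, and let $P\ge q^2-1/K$. Then
\begin{equation}\label{eq:exact}
C_q^\pm(P)=\frac{\log q\cdot\log(1+KP)}{2\log q+\log K}.
\end{equation}
In particular, for the XOR of two messages, $C_2^\pm(P)=\frac13\log(1+2P)$ for all $P\ge\frac72$. For even $q$ and arbitrary $K$ and $P$, the right side of \eqref{eq:exact} is an upper bound once $\log K$ in the denominator is replaced by $\lambda(K)$.
\end{theorem}

For even $q$ and $P\ge q^2-1/K$, this determines $C_q^\pm(P)$ to within $3\%$ for every $K$.

\subsection{Proof of the Main Result}
Achievability is Corollary~\ref{cor:ach}. The converse uses the rotation to sums and differences that is familiar from proofs of Gaussian optimality, such as \cite{GN}. Here the sum and the difference are strongly dependent, because they reveal the same parity.

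Take a code with $NR=N'\log q$ and error probability at most $\varepsilon$ for each sign vector $\mb e$. Put $\phi=1+\varepsilon NR$ and $\mb w=(\mb w_1,\ldots,\mb w_K)$. For nonempty $T\subseteq[K]$, define
\[
f(T)=2^{-K}\sum_{\mb e\in\{\pm1\}^K}I\Big(\mb w;\ \sum_{k\in T}e_k\mb x_k+\mb z\Big).
\]
By simulating the other sources, one can recover $\sum_{k\in T}e_k\mb w_k$ from $\sum_{k\in T}e_k\mb x_k+\mb z$ with error probability at most $\varepsilon$. In particular, $f(\{k\})\ge NR-\phi$. Also, $f([K])\le\frac N2\log(1+KP)$.

Fix $\mb e$ and disjoint nonempty sets $T_1,T_2$. Put $\mb s_i=\sum_{k\in T_i}e_k\mb x_k$ and $\mb y_\pm=\mb s_1\pm\mb s_2+\mb z_\pm$, where $\mb z_+$ and $\mb z_-$ are independent standard Gaussian vectors. Since $\mb y_+$ and $\mb y_-$ are independent given $\mb w$,
\begin{equation}\label{eq:rot}
I(\mb w;\mb y_+)+I(\mb w;\mb y_-)=I(\mb w;\mb y_+,\mb y_-)+I(\mb y_+;\mb y_-).
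\end{equation}
The vectors $\frac12(\mb y_+\pm\mb y_-)$ are observations of $\mb s_1$ and $\mb s_2$ in independent noises of variance $\frac12$. Therefore
\[
I(\mb w;\mb y_+,\mb y_-)\ge I(\mb w;\mb s_1+\mb z)+I(\mb w;\mb s_2+\mb z).
\]
Because $q$ is even, $\mb v=\sum_{k\in T_1\cup T_2}\mb w_k\bmod2$ is well defined and uniform on $\F_2^{N'}$. Signs do not matter modulo $2$, so $\mb v$ can be decoded from either of $\mb y_+$ and $\mb y_-$. Thus
\[
I(\mb y_+;\mb y_-)\ge H(\mb v)-H(\mb v|\mb y_+)-H(\mb v|\mb y_-)\ge N'-2\phi .
\]

Averaging \eqref{eq:rot} over $\mb e$ gives $2f(T_1\cup T_2)\ge f(T_1)+f(T_2)+N'-2\phi$. By Lemma~\ref{lem:tree},
\[
\frac N2\log(1+KP)\ge NR-\phi+\lambda(K)\Big(\frac{NR}{2\log q}-\phi\Big).
\]
Divide by $N$ and pass to the limit. When $K$ is a power of two, $\lambda(K)=\log K$. \hfill$\square$

\subsection{Comparison with Known Signs}
One might expect \eqref{eq:exact} to hold for known signs as well. It does not.

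\begin{theorem}\label{thm:xor}
For $K=q=2$, one has $C_2(P)\le\frac25\log(1+2P)+\frac15$, and
\[
\frac23<\liminf_{P\to\infty}\frac{C_2(P)}{\frac12\log P}\le\limsup_{P\to\infty}\frac{C_2(P)}{\frac12\log P}\le\frac45 .
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{apx:xor}.
\end{proof}

\begin{example}
Let $K=2$ and $P=1000$, so that $\RL\approx4.98$ bits. With unknown signs, the capacity is $3.66$ bits over $\F_2$ and $4.59$ bits over $\F_2\times\F_3$. Over $\F_2\times\F_3\times\F_5$ it is within $0.01$ bit of $\RL$. The binary value applies to every XOR scheme, however many levels it uses.
\end{example}

\section{Conclusions}\label{sec:conclude}
The alphabet of the computed function has been shown to limit the rate of compute-and-forward. For the sum of $K$ messages, each $q$-ary symbol beyond one per channel use costs $\frac12\log K$ bits. This cost is exact for unknown signs when $q$ is even and $K$ is a power of two, and it is optimal to first order for known gains as $q$ grows. The use of more and more distinct primes in the product construction of \cite{HNT} is therefore unavoidable, and primes up to about $\frac12\ln P$ are necessary and sufficient.

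Three questions are left open. We have not found the exact pre-log for a fixed $q$ with known signs. We do not know whether \eqref{eq:exact} extends to all $q$ and $K$. Finally, the proposed codes are random and use a large auxiliary prime, so attaining their rates with efficient multistage decoding remains to be done.

\appendices
\section{Proof of Theorem~\ref{thm:epi}}\label{apx:epi}
We first move from $X_1$ to a nearby symmetric variable whose repeated sums gain entropy no faster than the original tuple allows. We then show that repeated sums control multiplication by $q$. References (a)--(f) are to Lemma~\ref{lem:calc}. For a regular variable $W$, let $S_j$ be the sum of $j$ independent copies of $W$, and put $H_j=H(S_j)$. This sequence is nondecreasing.

\subsection{A Nearby Variable with Slow Entropy Growth}
\begin{lemma}\label{lem:reg}
Let $D_0=D[\mb X]$ and $0<\eta\le1/(50K^3)$. There is a symmetric regular $W$ such that $\rho(X_1,W)\le3D_0/\eta$ and
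\[
H_{Kj}-H_j\le(1+50\eta K^3j^2)D_0\qquad\text{for all }j\ge1 .
\]
\end{lemma}
\begin{proof}
For any regular $K$-tuple $\mb Z$, the numbers $H(\sum_iZ_i)-H(Z_k)$ are nonnegative and add up to $KD[\mb Z]$. Hence $\rho(Z_i,Z_k)\le KD[\mb Z]$ for $i\ne k$. Together with (e), this gives
\begin{equation}\label{eq:pair}
\Delta(Z_i;Z_k)\le KD[\mb Z]\ \text{ for all }i,k,\qquad\Delta(Z_1;-Z_1)\le KD[\mb Z].
\end{equation}

\emph{1) An approximate minimizer.} On regular $K$-tuples, define
\[
\tau(\mb Z)=D[\mb Z]+\eta\,\rho(X_1,Z_1)\ge0 .
\]
By \eqref{eq:pair}, $\tau(\mb X)\le(1+2\eta K)D_0$. Choose $\mb Y$ with $\tau(\mb Y)\le\min\{\tau(\mb X),\ \inf\tau+\eta D_0\}$, taking $\mb Y=\mb X$ if $D_0=0$. Then
\begin{equation}\label{eq:Y}
D[\mb Y]\le(1+2\eta K)D_0\le2D_0,\qquad\rho(X_1,Y_1)\le2D_0/\eta .
\end{equation}

Put $V=Y_1-Y_1'$, $\pi(Z)=\rho(V,Z)$, and $b=6KD_0$. Since $V$ is symmetric, $\pi(-Z)=\pi(Z)$. By (a), (b), and \eqref{eq:pair},
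\[
\pi(\pm Y_k)\le\Delta(Y_1;Y_k)+\Delta(Y_k;Y_1)+\Delta(Y_1;-Y_1)\le b .
\]
Let $Z$ and $T$ be independent and regular. Parts (a) and (b) give $\pi(Z+T)\le\pi(Z)+\pi(T)$. Averaging $\pi$ over the conditional laws of $Z$ given $Z+T$, we get
\begin{align}
\E\,\pi(Z|Z+T)&=2H(V+Z|Z+T)-H(V)-H(Z|Z+T)\nonumber\\
&\le\pi(Z)+\Delta(T;Z)\le2\pi(Z)+\pi(T),\label{eq:cond}
\end{align}
where the last step uses (c) with $V$ in the middle.

For every regular tuple $\mb Z$, the triangle inequality gives $\rho(X_1,Z_1)\le\rho(X_1,Y_1)+\pi(Y_1)+\pi(Z_1)$. The choice of $\mb Y$ therefore implies
\begin{equation}\label{eq:min}
D[\mb Z]\ge D[\mb Y]-\eta\big(\pi(Z_1)+2b\big).
\end{equation}

\emph{2) Sums of the minimizer.} Consider the $2K$ tuples obtained from $\mb Y$ by a cyclic shift and a common sign. All have multidistance $D[\mb Y]$. Let $\mb Y^{(1)},\mb Y^{(2)},\ldots$ be independent tuples whose laws run periodically through these $2K$ possibilities. Put $\mb T^{(s)}=\mb Y^{(1)}+\cdots+\mb Y^{(s)}$. Then $\pi(T_1^{(s)})\le sb$.

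Apply \eqref{eq:min} to each conditional law of $\mb Y^{(s+1)}$ given $\mb T^{(s+1)}$, and average using \eqref{eq:cond}. This gives
\[
\E\,D[\mb Y^{(s+1)}|\mb T^{(s+1)}]\ge D[\mb Y]-\eta(s+4)b .
\]
By Lemma~\ref{lem:chain}, $D[\mb T^{(s+1)}]\le D[\mb T^{(s)}]+\eta(s+4)b$. Induction yields $D[\mb T^{(s)}]\le D[\mb Y]+2\eta bs^2$.

Now let $W=\sum_{k=1}^K(Y_k-Y_k')$, which is symmetric. For $s=2Kj$, the components of $\mb T^{(s)}$ are independent copies of $S_j$. Hence
\[
H_{Kj}-H_j=D[\mb T^{(2Kj)}]\le(1+2\eta K+48\eta K^3j^2)D_0\le(1+50\eta K^3j^2)D_0 .
\]
Finally, by \eqref{eq:Y},
\[
\rho(X_1,W)\le\rho(X_1,Y_1)+\pi(Y_1)+\pi(W)\le2D_0/\eta+(2K+1)b\le3D_0/\eta .\qedhere
\]
\end{proof}

\subsection{From Repeated Sums to Multiplication}
\begin{lemma}\label{lem:dil}
Let $W$ be symmetric and regular, and put $\delta_j=H_{2j}-H_j$. For all integers $B,q\ge2$,
\[
\Delta(W;qW)\le\Big(1+\frac{\log q}{\log B}\Big)\big(H_{B^2}-H_1+\delta_1+2\delta_B+3\delta_{B^2}\big).
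\]
\end{lemma}
\begin{proof}
Write $S=S_{B^2}$. We first show that
\begin{equation}\label{eq:absorb}
\Delta(S;rW)\le\delta_B+\delta_{B^2}\qquad\text{for }0\le r\le B .
\end{equation}
The case $r=0$ is trivial. For $r\ge1$, take the matrices of \cite{Huang19},
\[
\mb A_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad\mb A_{r+1}=\begin{bmatrix}\mb A_r&\mb I\\\mb I&-\mb A_r\end{bmatrix}.
\]
The matrix $\mb A=\mb A_r$ has order $n=2^r$. By induction, each row has exactly $r$ nonzero entries, all equal to $\pm1$, and $\mb A^2=r\mb I$.

Let $\mb W,\mb U,\mb S\in G^n$ be independent vectors of i.i.d.\ copies of $W$, $S_B$, and $S$, respectively. By symmetry of $W$, each coordinate of $\mb U+\mb A\mb W$ has the law of $S_{B+r}$. Likewise, each coordinate of $\mb S+\mb A\mb U$ has the law of $S_{B^2+rB}$. Subadditivity of entropy gives
\[
\Delta(\mb U;\mb A\mb W)\le n\delta_B,\qquad\Delta(\mb S;\mb A\mb U)\le n\delta_{B^2}.
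\]
By (c) and (d),
\[
n\Delta(S;rW)=\Delta(\mb S;\mb A^2\mb W)\le\Delta(\mb S;\mb A\mb U)+\Delta(\mb A\mb U;\mb A^2\mb W)\le n(\delta_{B^2}+\delta_B).
\]
This proves \eqref{eq:absorb}.

Next put $g(t)=\Delta(W;tW)$, so that $g(0)=0$. For integers $t\ge0$ and $0\le r<B$, parts (f), (c), and (b) give
\[
g(Bt+r)\le\delta_1+\Delta(W;BtW+rW')\le\delta_1+\Delta(W;S)+\Delta(S;BtW)+\Delta(S;rW).
\]
Here $\Delta(W;S)=H_{B^2+1}-H_1\le H_{B^2}-H_1+\delta_{B^2}$. Also, $\Delta(S;BtW)\le\Delta(S;BW)+g(t)$ by (c) and (d). Using \eqref{eq:absorb} twice, we obtain
\[
g(Bt+r)\le g(t)+H_{B^2}-H_1+\delta_1+2\delta_B+3\delta_{B^2}.
\]
Apply this once for each digit of $q$ in base $B$.
\end{proof}

\subsection{Completion of the Proof}
Let $B=K^J$ and $\eta=1/(50JK^{4J+3})$, and take $W$ from Lemma~\ref{lem:reg}. For $j\le B^2$,
\[
\delta_j\le H_{Kj}-H_j\le(1+1/J)D_0 .
\]
Summing over $j=1,K,\ldots,K^{2J-1}$ gives $H_{B^2}-H_1\le2J(1+1/J)D_0$. By Lemma~\ref{lem:dil},
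\[
\Delta(W;qW)\le\Big(1+\frac{\log q}{J\log K}\Big)(2J+6)\Big(1+\frac1J\Big)D_0\le\left[2\Big(1+\frac7J\Big)\frac{\log q}{\log K}+16J\right]D_0 .
\]
By (c) and (d),
\[
\Delta(X_1;qX_1)\le\Delta(X_1;W)+\Delta(W;qW)+\Delta(qW;qX_1)\le\Delta(W;qW)+\rho(X_1,W).
\]
Since $\rho(X_1,W)\le150JK^{4J+3}D_0$, this proves \eqref{eq:epi}.

For the last claim we use the usual binary expansion argument, as in \cite{Bukh,GGMT2}. Let $K=2$, $u=\rho(X_1,X_2)=2D_0$, and $g(t)=\Delta(X_1;tX_1)$. Lemma~\ref{lem:calc} gives, for positive integers $s,t$,
\[
g(1)\le u,\qquad g(s+t)\le g(s)+g(t)+u,\qquad g(st)\le g(s)+g(t).
\]
Hence $g(2)\le3u$ and $g(3)\le5u$, and both $g(2t)$ and $g(2t+1)$ are at most $g(t)+5u$. By induction, $g(q)\le5u\lfloor\log q\rfloor$ for all $q\ge2$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:xor}}\label{apx:xor}

\subsection{The Upper Bound}
Use the notation from the proof of Theorem~\ref{thm:conv}, and write $X=X_1=(Y,U)$. The variables $X+X'$ and $X-X'$ share the uniform component $U+U'$. Their mutual information is thus at least $NR$. Their joint entropy is at least $h(Y+Y',Y-Y')=2h(Y)+N$. Since $H(X)\le h(Y)+\phi$, it follows that
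\[
\Delta(X;X)+\Delta(X;-X)\ge N(R+1)-2\phi .
\]
By Lemma~\ref{lem:calc}(e), the left side is at most $4D[(X_1,X_2)]$. Together with \eqref{eq:ends}, this gives in the limit
\[
\tfrac14(R+1)\le\tfrac12\log\big(2(1+2P)\big)-R,
\]
which is the stated bound.

\subsection{The Lower Bound}
We first find an integer variable $V$ with
\begin{equation}\label{eq:V}
H(V+V')-H(V)<\tfrac12H(V\bmod2).
\end{equation}
Let $V$ take the values $-1,0,1$ with probabilities $a$, $\frac12-2a$, and $\frac12+a$. Then $V+V'$ has the probabilities
\[
a^2,\quad a-4a^2,\quad\tfrac14-a+6a^2,\quad\tfrac12-a-4a^2,\quad\tfrac14+a+a^2 .
\]
As $a\to0$, Taylor expansion gives $H(V\bmod2)=1-O(a^2)$ and
\begin{align*}
H(V)&=1+a\log(1/a)-a(1-\log e)+O(a^2),\\
H(V+V')&=\tfrac32+(a-2a^2)\log(1/a)-a(1-\log e)+O(a^2).
\end{align*}
The left side of \eqref{eq:V} is therefore $\frac12-2a^2\log(1/a)+O(a^2)$. So \eqref{eq:V} holds for small $a>0$.

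We claim that $R>0$ is achievable whenever some $\kappa>0$ satisfies
\begin{equation}\label{eq:kappa}
R<\kappa H(V\bmod2),\qquad R+\kappa\big(H(V+V')-H(V)\big)<\RL .
\end{equation}
By \eqref{eq:V}, this gives $C_2(P)\ge c_0\RL$ with a constant $c_0>\frac23$, as required.

To prove the claim, we modify the proof of Theorem~\ref{thm:ach}. Let $\mb t_k^{(1)}=\lfloor\boldsymbol\xi_k/\delta\rfloor\in\Z^N$ and $\mb x_k=\beta\delta\,\mb t_k^{(1)}$. Let $\mb t_k^{(2)}$ consist of $\lceil\kappa N\rceil$ independent copies of $V$. In the auxiliary experiment, set
\[
d_k=\psi(\mb t_k),\qquad\mb w_k=\boldsymbol\Phi\,\mb t_k^{(2)}\bmod2,
\]
where $\boldsymbol\Phi$ is an independent uniform binary matrix with $N'=\lceil NR\rceil$ rows, known to all nodes. The sum $\mb s=\mb t_1+\mb t_2$ then determines $\mb w_1+\mb w_2$.

Form the list from the first condition in \eqref{eq:list}, with $\delta$ in place of $\delta/q$, and from typicality of $\mb s^{(2)}$ for the law of $V+V'$. Fix a small $\epsilon>0$ and then a small $\delta$. The count used for \eqref{eq:count} gives
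\[
\log|\mathcal L|\le N\big(H_0-\RL+\kappa H(V+V')+\epsilon\big).
\]
Choose the prime $\ell$ so that $\log\ell$ exceeds this bound by $N\epsilon+O(1)$. Decoding then succeeds with probability tending to one, as before.

It remains to show that $(\mb w_k,d_k)$ is nearly uniform given $(\boldsymbol\Phi,\mb r)$. Condition $\mb t_k$ on an event of probability tending to one on which its entries are smaller than $\ell/2$ in absolute value, and both $\mb t_k$ and $\mb t_k^{(2)}\bmod2$ are typical. Take two independent samples from this conditional law. They give the same pair $(\mb w_k,d_k)$ with probability $2^{-N'}/\ell$ if their second parts differ modulo $2$. They do so with probability $1/\ell$ if they are distinct but their second parts agree modulo $2$. As in \eqref{eq:hash}, the square of the mean distance from uniformity is therefore at most a constant times
\[
2^{N'}\,2^{-N(\kappa H(V\bmod2)-\epsilon)}+2^{N'}\ell\,2^{-N(H_0+\kappa H(V)-\epsilon)} .
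\]
By \eqref{eq:kappa}, both terms vanish when $\epsilon$ is small enough. We may thus draw $(\mb w_k,d_k)$ uniformly, draw $\mb t_k$ from its conditional law, and fix the randomness as in the proof of Theorem~\ref{thm:ach}. \hfill$\square$

\end{document}
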